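\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\bq}{|\mathbf{q}|}
\newcommand{\bk}{|\mathbf{k}|}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bQ}{\mathbf{Q}}

\title{Light Portal Dark Matter Detection for Any Mediator Spin,\\
with Nuclear-Model-Independent Bounds for Spin 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the scattering of dark matter on nuclei through a light mediator at finite momentum transfer. The effective theory of Chen and Zhou treats mediators of spin $J\le2$ in the relativistic Fermi gas model, with the spin-2 case evaluated numerically. We reduce spin-$J$ exchange, for any $J$ and any dark matter spin, to $2J+1$ non-negative nuclear responses, and obtain the Fermi gas responses in closed form. For the spin-2 portal we then dispense with the nuclear model. We show that the cross section at any dark matter energy is bounded by a single response, whose first moment is fixed by the null-plane algebra of the energy-momentum tensor. Under the usual assumptions of fixed-$Q^2$ sum rules, this bounds all inelastic channels together in terms of the mass and radius of the nucleus, uniformly in the mediator mass. It also confines the inclusive cross section to a window set by the elastic form factor and the first excitation energy. For argon at $Q^2=10^{-3}\,\mathrm{GeV}^2$ the window is $0.1\%$ wide. At this point the free Fermi gas is more than 300 times too small as an inclusive cross section, and its inelastic energy deposit is 10 times the allowed maximum.
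\end{abstract}

\section{Introduction}

Sub-GeV dark matter (DM) from the halo carries too little momentum to produce a visible nuclear recoil in most detectors. A fraction of it is accelerated by cosmic rays \cite{Bringmann,Ema}, and this fraction can deposit tens of MeV in a large neutrino detector \cite{Dutta}. If the force is carried by a light mediator, as in models of self-interacting DM \cite{Tulin}, the scattering favors momentum transfers near or below the nuclear Fermi momentum. Coherent recoil, collective excitations and nucleon knockout compete in this region, so predictions depend on the description of the nucleus.

Chen and Zhou \cite{ChenZhou} constructed an effective theory for this problem. They keep the mediator propagator, evaluate quark and gluon operators between nucleon states, and pass to the nucleus with the relativistic Fermi gas model \cite{SmithMoniz}, to which they assign an uncertainty of 15--20\%. Their tensor reduction proceeds rank by rank and stops at spin 2, where the results are numerical. Other analyses of boosted DM model the elastic, quasi-elastic, resonant and deep inelastic channels separately \cite{Alvey,Su,Diurba,Gu}. Earlier studies of spin-2 mediators in direct detection treat elastic scattering \cite{Carrillo,Wang}. For DM--electron scattering, upper bounds on the rate have been derived from dielectric sum rules \cite{Lasenby,Catena,Barker}. We take from those papers the idea of bounding a rate by a moment of a positive response.

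We extend Ref.~\cite{ChenZhou} in two ways. First, we obtain the cross section for any mediator spin, Eq.~\eqref{master}, and its Fermi gas evaluation in closed form, Eq.~\eqref{RFG}. The method is the Breit-frame helicity formalism \cite{Durand,Aivazis}, and for spin 1 the results are familiar from lepton scattering \cite{Alberico}. Second, for a spin-2 mediator coupled to the energy-momentum tensor, we obtain the bounds \eqref{B1}--\eqref{B5}. These are our main result. They involve no nuclear model, impulse approximation or nonrelativistic expansion. They cover all hadronic final states and hold at any DM energy. We know of no earlier bound of this kind for DM--nucleus scattering.

The sum rule behind the bounds has close precedents. Structure functions of the energy-momentum tensor were studied at large $Q^2$ in Refs.~\cite{LamLi,Stirling,Komargodski}. The null-plane commutator that we need was determined in conformal theories by C\'ordova and Shao \cite{Cordova}, building on Ref.~\cite{Casini}. Mohsenvand \cite{Mohsenvand} recently showed that the energy left in a body by an impulsive gravitational front is fixed by the null energy crossing it, and deduced a sum rule and a bound for gravitational-wave absorption. Our Eq.~\eqref{SR} is the fixed-$Q^2$ form of these statements, and we do not claim it as new. By itself it gives the energy absorbed from a probe moving at the speed of light. The new step is to control the event rate of a massive probe of finite energy, with both recoils treated exactly.

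Section~\ref{sec:eft} decomposes spin-$J$ exchange, and Section~\ref{sec:me} defines the matrix elements and responses. Section~\ref{sec:nuc} derives the cross section and the bounds. Section~\ref{sec:ex} gives examples, and Section~\ref{sec:sum} summarizes. Appendices~\ref{app:SR} and \ref{app:loop} derive the sum rule and check it at one loop. Appendix~\ref{app:FG} computes the moments of the Fermi gas.

\section{Light portal exchange of arbitrary spin}\label{sec:eft}

Consider $\chi(k)+T(p_T)\to\chi(k')+f$, where $f$ is any final state. The target has mass $m_T$ and is unpolarized and at rest. The DM has mass $M$ and energy $E$, and the mediator has mass $m$. We write
\begin{equation}
q=k-k'=(\omega,0,0,\bq),\qquad Q^2=-q^2>0,\qquad \bar E=E-\omega/2 .
\end{equation}
The vectors orthogonal to $q$ form a three-dimensional Minkowski space $V$, with basis
\begin{equation}
e_0=(\bq,0,0,\omega)/Q,\qquad e_1=(0,1,0,0),\qquad e_2=(0,0,1,0).
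\end{equation}

Let $X=\langle k'|O_\chi|k\rangle$ and $Y=\langle f|O|T\rangle$ be matrix elements of symmetric rank-$J$ operators. A hat denotes projection onto $V$ followed by removal of the traces in $V$. Spin-$J$ exchange is the amplitude
\begin{equation}
\mathcal M=\frac{g}{Q^2+m^2}\,\hat X\cdot\hat Y .\label{amp}
\end{equation}
This is the complete one-mediator amplitude for $J=0$, and for $J=1$ if either current is conserved. It is also complete for a Fierz--Pauli field with the coupling
\begin{equation}
\mathcal L_{\rm int}=-H_{\mu\nu}\left(T^{\mu\nu}/\Lambda+T_\chi^{\mu\nu}/\Lambda_\chi\right),\qquad g=1/(\Lambda\Lambda_\chi),\label{L2}
\end{equation}
which is the form of the bigravity portal in Ref.~\cite{ChenZhou}. Indeed, conservation places both tensors in $V\otimes V$, and the propagator gives $X^{\mu\nu}Y_{\mu\nu}-\frac13X^\mu_\mu Y^\nu_\nu=\hat X\cdot\hat Y$. For non-conserved operators, Eq.~\eqref{amp} is the spin-$J$ partial wave, which carries the mediator pole.

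Introduce the null vectors $\ell_\phi=e_0+e_1\cos\phi+e_2\sin\phi$, and let $Y(\ell)$ denote $Y$ with every index contracted with $\ell$. Since $\ell^2=\ell\cdot q=0$, we have $Y(\ell)=\hat Y(\ell)$, so the projection never has to be carried out. Define helicity components, with $|\lambda|\le J$, by
\begin{equation}
X(\ell_\phi)=\sum_\lambda X_\lambda e^{i\lambda\phi},\qquad Y(\ell_\phi)=\sum_\lambda Y_\lambda e^{-i\lambda\phi}.
\end{equation}
The signs differ because the two vertices absorb opposite momenta. Then
\begin{equation}
\hat X\cdot\hat Y=\sum_\lambda\frac{(-1)^\lambda}{c_\lambda}X_\lambda Y_\lambda,\qquad c_\lambda=2^{-J}\binom{2J}{J+\lambda}.\label{contr}
\end{equation}
To prove this, take $X=\ell_\psi^{\otimes J}$, for which
\begin{equation}
X(\ell_\phi)=[1-\cos(\phi-\psi)]^J=\sum_\lambda(-1)^\lambda c_\lambda e^{i\lambda(\phi-\psi)} .
\end{equation}
Both sides of Eq.~\eqref{contr} then equal $Y(\ell_\psi)$. No $c_\lambda$ vanishes, so these tensors span the $(2J+1)$-dimensional space of symmetric traceless tensors on $V$, and the identity follows by linearity.

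We also need the effect of a boost within $V$, to a basis with $e_0'=ze_0+\sqrt{z^2-1}\,e_1$ and $e_2'=e_2$. Reading off components gives $\ell_\phi=\Omega\,\ell'_{\phi'}$, where $\Omega>0$ and
\begin{equation}
\Omega e^{i\phi'}=z\cos\phi-\sqrt{z^2-1}+i\sin\phi=\left(a_+e^{i\phi/2}-a_-e^{-i\phi/2}\right)^2,\qquad a_\pm=\sqrt{\frac{z\pm1}{2}} .
\end{equation}
Define real functions $d_{\lambda\nu}(z)$ by the polynomial identity
\begin{equation}
(a_+x+a_-)^{J+\nu}(a_-x+a_+)^{J-\nu}=\sum_\lambda c_\lambda\,d_{\lambda\nu}(z)\,x^{J+\lambda}.\label{gen}
\end{equation}
These are Wigner functions continued to $z\ge1$ and normalized to $d_{\lambda\nu}\simeq z^J$ at large $z$. Setting $x=-e^{i\phi}$ gives
\begin{equation}
\Omega^Je^{i\nu\phi'}=\sum_\lambda(-1)^{\lambda-\nu}c_\lambda d_{\lambda\nu}(z)\,e^{i\lambda\phi}.\label{boost}
\end{equation}
In a given $d_{\lambda\nu}$, the powers of $a_+$ and $a_-$ all have the parity of $\lambda-\nu$. Hence $d_{\lambda\nu}^2$ is a polynomial in $z$ of degree $2J$. For $J=2$,
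\begin{align}
d_{00}&=z^2-\tfrac13, & d_{10}&=z\sqrt{z^2-1}, & d_{20}&=z^2-1,\nonumber\\
d_{1,\pm1}&=(z\pm1)(z\mp\tfrac12), & d_{2,\pm1}&=(z\pm1)\sqrt{z^2-1}, & d_{2,\pm2}&=(z\pm1)^2,\label{d2}
\end{align}
with $d_{\lambda\nu}=d_{\nu\lambda}=d_{-\lambda,-\nu}$.

\section{Matrix elements and response functions}\label{sec:me}

Let a particle $a$ of mass $m_a$ scatter elastically. It may be the DM, a nucleon or the whole nucleus. The mean $P_a$ of its initial and final momenta lies in $V$, and
\begin{equation}
\mu_a^2\equiv P_a^2=m_a^2+\frac{Q^2}{4},\qquad z_a\equiv\frac{e_0\cdot P_a}{\mu_a}=\frac{P_a^0\,Q}{\mu_a\bq}\ge1 .\label{z}
\end{equation}
Its Breit frame has $e_0'=P_a/\mu_a$. Write the helicity components of its vertex in that frame as $2\mu_a^Jy_\nu$. By Eq.~\eqref{boost} or its complex conjugate, the components in the original basis are
\begin{equation}
2\mu_a^J\,c_\lambda\sum_\nu(-1)^{\lambda-\nu}d_{\lambda\nu}(z_a)\,y_\nu ,\label{comp}
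\end{equation}
up to a phase that depends on $\lambda$ and the azimuth of $\mathbf P_a$. Rotations about $\mathbf q$ in the Breit frame give
\begin{equation}
\overline{y_\nu^*y_{\nu'}}=\delta_{\nu\nu'}\,\rho^a_\nu(Q^2),\qquad G_a(Q^2)\equiv\sum_\nu\rho^a_\nu ,\label{rho}
\end{equation}
where the bar averages over initial spins and sums over final spins. It follows that $\overline{|Y(\ell)|^2}=4(\ell\cdot P_a)^{2J}G_a$ for every null $\ell$ in $V$. Two cases are needed below.

\medskip\noindent
(1) For spin 0, the vertex is $2(\ell\cdot P_a)^JA_a(Q^2)$. Thus $\rho_0^a=G_a=A_a^2$.

\medskip\noindent
(2) For spin 1/2, the vector and axial leading-twist operators \cite{Ji} give
\begin{equation}
Y(\ell)=(\ell\cdot P_a)^{J-1}\,\bar u'\Big[(A_a+B_a)\,\ell\cdot\gamma-B_a\frac{\ell\cdot P_a}{m_a}+G_A\,\ell\cdot\gamma\,\gamma^5\Big]u .
\end{equation}
All other form factors multiply $q^\mu$ or $g^{\mu\nu}$ and drop out. Put $\tau=Q^2/4m_a^2$, $G_E=A_a-\tau B_a$ and $G_M=A_a+B_a$. In the Breit frame,
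\begin{equation}
\bar u'u=2\mu_a,\quad \bar u'\gamma^\mu u=(2m_a,\,i\boldsymbol\sigma\times\mathbf q),\quad \bar u'\gamma^0\gamma^5u=0,\quad \bar u'\boldsymbol\gamma_\perp\gamma^5u=2\mu_a\boldsymbol\sigma_\perp .
\end{equation}
Therefore $y_0=G_E/\sqrt{1+\tau}$ and $y_{\pm1}=-\big[G_A\pm\sqrt{\tau/(1+\tau)}\,G_M\big](\sigma_1\pm i\sigma_2)/2$, so that
\begin{equation}
\rho_0^a=\frac{G_E^2}{1+\tau},\qquad \rho^a_{\pm1}=\frac12\left(\sqrt{\frac{\tau}{1+\tau}}\,G_M\pm G_A\right)^2 .\label{rhoF}
\end{equation}
For the energy-momentum tensor, $G_A=0$, and $A_N$ and $G_M=2J_N$ are the nucleon form factors computed in Ref.~\cite{Hackett}. The $D$-term and the scalar form factors retained in Ref.~\cite{ChenZhou} do not contribute to the exchange \eqref{L2}. Elementary scalar and Dirac DM have $A_\chi=1$ and $B_\chi=0$, so $G_\chi=1$.

\medskip
For the nucleus we define the inclusive responses
\begin{equation}
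R_\lambda(\omega,Q^2)=\left(\frac{Q}{\bq}\right)^{2J}\frac{1}{2m_T}\sum_f(2\pi)^3\delta^4(p_T+q-p_f)\,\overline{|Y_\lambda|^2}\ \ge0,\qquad R=\sum_\lambda R_\lambda .\label{R}
\end{equation}
The corresponding sums with $\lambda\ne\lambda'$ vanish by rotational symmetry about $\mathbf q$. Consequently $R$ is the response to the single operator $O(n)$, where $n=(Q/\bq)\ell_\phi$ is a null vector with $n^0=1$ and $n\cdot q=0$. Elastic scattering has $z_T=1$ and $\mu_TQ/\bq=m_T$, and contributes
\begin{equation}
R_\lambda^{\rm el}=m_T^{2J-2}\rho_\lambda^T\,\delta\!\left(\omega-Q^2/2m_T\right).\label{Rel}
\end{equation}

\section{Scattering on a nucleus}\label{sec:nuc}

\subsection{Cross section}

Insert Eq.~\eqref{comp} for the DM vertex into Eq.~\eqref{contr}. The factors $c_\lambda$ cancel, and $\mu_\chi=\bar EQ/(z_\chi\bq)$, so
\begin{equation}
\hat X\cdot\hat Y=2\bar E^J\left(\frac{Q}{\bq}\right)^J\sum_{\lambda,\nu}(-1)^\nu\,\frac{d_{\lambda\nu}(z_\chi)}{z_\chi^J}\,y_\nu^\chi\,Y_\lambda .
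\end{equation}
After summing over states, the square is diagonal in both $\lambda$ and $\nu$. The flux factor is $4m_T\bk$, and $d^3k'/E'=\pi\,d\omega\,dQ^2/\bk$. We obtain
\begin{equation}
\frac{d\sigma}{d\omega\,dQ^2}=\frac{g^2\bar E^{2J}}{4\pi\bk^2(Q^2+m^2)^2}\sum_{\lambda,\nu}\rho_\nu^\chi\,\frac{d_{\lambda\nu}^2(z_\chi)}{z_\chi^{2J}}\,R_\lambda(\omega,Q^2).\label{master}
\end{equation}
No property of the nucleus other than rotational invariance has been used. The weights depend on the kinematics only through
\begin{equation}
u\equiv\frac1{z_\chi^2}=\frac{(M^2+Q^2/4)(Q^2+\omega^2)}{\bar E^2Q^2},\label{u}
\end{equation}
and $0<u\le1$ throughout the physical region.

\subsection{Relativistic Fermi gas in closed form}

For $A$ free nucleons with Fermi momentum $p_F$ and Fermi energy $E_F=(m_N^2+p_F^2)^{1/2}$, Eq.~\eqref{R} becomes
\begin{equation}
R_\lambda^{\rm FG}=\frac{3A}{4\pi p_F^3}\left(\frac{Q}{\bq}\right)^{2J}\!\int\!\frac{d^3p}{4E_pE_{p'}}\,\theta(E_F-E_p)\,\theta(E_{p'}-E_F)\,\delta(E_p+\omega-E_{p'})\,\overline{|Y_\lambda|^2}.\label{FGdef}
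\end{equation}
By Eqs.~\eqref{comp} and \eqref{rho}, $\overline{|Y_\lambda|^2}=4\mu_N^{2J}c_\lambda^2\sum_\nu\rho_\nu^Nd_{\lambda\nu}^2(z_N)$, with $\rho^N_\nu$ averaged over protons and neutrons. The angular integral turns $d^3p\,\delta(E_p+\omega-E_{p'})/(E_pE_{p'})$ into $2\pi\,dE_p/\bq$. Since $P_N^0=E_p+\omega/2$, Eq.~\eqref{z} shows that this equals $2\pi\mu_N\,dz_N/Q$. Therefore
\begin{equation}
R_\lambda^{\rm FG}=\frac{3A\mu_N}{2p_F^3Q}\left(\frac{\mu_NQ}{\bq}\right)^{2J}\big[\Phi_\lambda(z_+)-\Phi_\lambda(z_-)\big]\,\theta(z_+-z_-),\label{RFG}
\end{equation}
where
\begin{gather}
\Phi_\lambda(z)=c_\lambda^2\sum_\nu\rho^N_\nu\int_0^zd^2_{\lambda\nu}(z')\,dz',\nonumber\\
z_+=\frac{(E_F+\omega/2)\,Q}{\mu_N\bq},\qquad z_-=\max\left\{1,\ \frac{(E_F-\omega/2)\,Q}{\mu_N\bq}\right\}.
\end{gather}
The limit $z\ge1$ requires a real transverse momentum, and the other entry in $z_-$ is Pauli blocking. Each $\Phi_\lambda$ is a polynomial of degree $2J+1$, so no reduction of rank-$2J$ tensors is needed.

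We have kept the nucleons on shell. A binding energy requires an off-shell prescription. If the prescription is applied to the $R_\lambda$, for example by shifting $\omega$ at fixed $\bq$, the hadronic tensor remains transverse.

\subsection{Energy-weighted sum rule}

For the rest of this section we take the spin-2 portal \eqref{L2}. The operator $T^{\mu\nu}$ is the full QCD energy-momentum tensor, the target is a ground state, and electroweak corrections are neglected. With $n=(1,0,0,1)$ and $i=1,2$, define the null integrals at transverse position $\bb$,
\begin{equation}
\mathcal E(\bb)=\int ds\;n_\mu n_\nu T^{\mu\nu}(s,\bb,s),\qquad \mathcal N^i(\bb)=\int ds\;n_\nu T^{i\nu}(s,\bb,s).
\end{equation}
Besides locality and Poincar\'e invariance, we make two assumptions.
\begin{itemize}
\item[(a)] In target matrix elements these integrals converge, and may be interchanged with the commutator and the sum over states. Their integrals over $\bb$ are the generators $n\cdot P$ and $P^i$.
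\item[(b)] The moment $\int d\omega\,\omega R$ grows more slowly than $Q^4$ at large $Q^2$.
\end{itemize}
Assumption (a) is the one made in other fixed-$Q^2$ sum rules, such as Adler's \cite{Adler,Dicus}. Its convergence condition is set by the Regge intercept $\alpha$ \cite{Kologlu}. The prefactor in Eq.~\eqref{R} gives $R\sim\omega^{\alpha-2J}$, so for $J=2$ we need $\alpha<2$, while hadronic cross sections have $\alpha\simeq1.1$. Assumption (b) is weaker than Bjorken scaling, which gives growth as $Q^2$ up to logarithms.

Appendix~\ref{app:SR} derives from these assumptions that, at every $Q^2>0$,
\begin{equation}
\int_0^\infty d\omega\,\omega\,R(\omega,Q^2)=\tfrac12\,m_TQ^2 .\label{SR}
\end{equation}
This is a relativistic counterpart of the $f$-sum rule. Subtracting the elastic term \eqref{Rel} leaves
\begin{equation}
\int_0^\infty d\omega\,\omega\,R^{\rm inel}(\omega,Q^2)=\tfrac12\,m_TQ^2\,\big[1-G_T(Q^2)\big].\label{SRin}
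\end{equation}
A similar factor appears in approximate treatments of incoherent neutrino scattering \cite{Bednyakov}.

Positivity of the left side gives $G_T\le1$. We take $G_\chi\le1$ as well. It is an equality for elementary scalar or Dirac DM, and for other DM it follows from the same sum rule in the dark sector.

The elastic strength also has a lower bound. For a target of spin 0 or 1/2, Section~\ref{sec:me} gives $G_T=A_T^2$ or $G_T=A_T^2+\tau B_T^2$. The form factor $A_T$ is the two-dimensional Fourier transform of the normalized density $\langle\mathcal E(\bb)\rangle$ \cite{Abidin}. This density is non-negative by the averaged null energy condition \cite{Faulkner,Hartman}. Using $1-\cos x\le x^2/2$, we find $1-A_T\le Q^2\langle \bb^2\rangle/4=Q^2r_T^2/6$, where $r_T^2\equiv-6\,dA_T/dQ^2|_{0}$. Since $1-A_T^2\le2(1-A_T)$,
\begin{equation}
1-G_T\le\min\{1,\ r_T^2Q^2/3\}.\label{rad}
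\end{equation}

\subsection{Bounds without a nuclear model}

The sum rule constrains only $R$, whereas Eq.~\eqref{master} weights each helicity differently. To connect them, note that parity gives $R_\lambda=R_{-\lambda}$. Only the averages $w_{\lambda\nu}=(d_{\lambda\nu}^2+d_{-\lambda,\nu}^2)/2z_\chi^4$ therefore enter. From Eq.~\eqref{d2}, with rows and columns labeled by $|\lambda|,|\nu|=0,1,2$,
\begin{equation}
w=\begin{pmatrix}
(1-u/3)^2 & 1-u & (1-u)^2\\[2pt]
1-u & 1-\frac34u+\frac14u^2 & 1-u^2\\[2pt]
(1-u)^2 & 1-u^2 & 1+6u+u^2
\end{pmatrix}.\label{w}
\end{equation}
For $0\le u\le1$, every entry lies in $[0,1]$ except the last, which is at most 8. DM of spin 0 or 1/2 cannot change its spin projection by two units, so it has $\rho^\chi_{\pm2}=0$. Using $R_\lambda\ge0$ and $\bar E\le E$, we obtain at every physical point
\begin{equation}
\frac{d\sigma}{d\omega\,dQ^2}\le\zeta\,\mathcal K\,R(\omega,Q^2),\qquad \mathcal K\equiv\frac{g^2E^4}{4\pi\bk^2(Q^2+m^2)^2},\label{dom}
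\end{equation}
where $\zeta=1$ for DM of spin 0 or 1/2, and $\zeta=8$ for any higher spin. Five bounds follow.

\medskip\noindent
(1) \emph{Inelastic energy deposit.} Equations~\eqref{dom} and \eqref{SRin} give
\begin{equation}
\int d\omega\,\omega\,\frac{d\sigma^{\rm inel}}{d\omega\,dQ^2}\le\tfrac12\,\zeta\,\mathcal K\,m_TQ^2\,(1-G_T).\label{B1}
\end{equation}
As $E\to\infty$ at fixed $Q^2$, every $\omega$ becomes accessible, while $u\to0$ and $w_{\lambda\nu}\to1$. By dominated convergence, the ratio of the two sides tends to $G_\chi/\zeta$. For elementary scalar or Dirac DM, every nucleus therefore saturates Eq.~\eqref{B1} at high energy, and its coefficient cannot be lowered.

\medskip\noindent
(2) \emph{Spectrum above a threshold.} Let $\sigma_\epsilon$ be the cross section into final states of invariant mass $W\ge m_T+\epsilon$, with $\epsilon>0$. The excitation energy $W-m_T$ is the energy available for photons, ejected nucleons and mesons. These states have
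\begin{equation}
2m_T\omega=Q^2+W^2-m_T^2\ge Q^2+2m_T\epsilon .
\end{equation}
Replacing $\omega$ by this minimum in Eq.~\eqref{B1} gives
\begin{equation}
\frac{d\sigma_\epsilon}{dQ^2}\le\zeta\,\mathcal K\,m_T^2\,(1-G_T)\,\frac{Q^2}{Q^2+2m_T\epsilon}.\label{B2}
\end{equation}

\medskip\noindent
(3) \emph{Inelastic rate per unit detector mass.} For a target of spin 0 or 1/2, insert Eq.~\eqref{rad} and use $Q^2+m^2\ge Q^2$. With $\gamma=r_T^2/3$ and $\Delta=2m_T\epsilon$,
\begin{equation}
\int_0^\infty dQ^2\,\frac{\min\{1,\gamma Q^2\}}{Q^2(Q^2+\Delta)}=\gamma\ln\Big(1+\frac1{\gamma\Delta}\Big)+\frac{\ln(1+\gamma\Delta)}{\Delta}\le\frac{1+\ln(1+\gamma\Delta)}{\Delta}.
\end{equation}
Hence, for every mediator mass and every DM energy,
\begin{equation}
\boxed{\ \frac{\sigma_\epsilon}{m_T}\le\frac{\zeta\,g^2E^4}{8\pi\bk^2\,\epsilon}\left[1+\ln\left(1+\tfrac23\,r_T^2\,m_T\,\epsilon\right)\right].\ }\label{B3}
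\end{equation}
Integrating against a DM flux bounds the event rate per unit mass. The nucleus enters only through the logarithm.

\medskip\noindent
(4) \emph{All events above an energy threshold.} The condition $u\le1$ implies $E^2Q^2\ge M^2(Q^2+\omega^2)$, that is, $Q^2\ge M^2\omega^2/\bk^2$. Also $Q^2\le\bq^2\le4\bk^2$. Use Eqs.~\eqref{dom} and \eqref{SR}, together with $Q^2/(Q^2+m^2)^2\le1/(Q^2+m^2)$. For $0<\omega_0\le E-M$ this gives
\begin{equation}
\frac{\sigma(\omega\ge\omega_0)}{m_T}\le\frac{\zeta\,g^2E^4}{8\pi\bk^2\,\omega_0}\,\ln\frac{4\bk^2+m^2}{M^2\omega_0^2/\bk^2+m^2}.\label{B4}
\end{equation}
This bound includes coherent recoils, and its right side contains no property of the target.

\medskip\noindent
(5) \emph{Two-sided bound.} Let the DM and the target both have spin at most 1/2, and let $\epsilon_1$ be the lowest excitation energy of the target. Elastic scattering involves only the upper left $2\times2$ block of Eq.~\eqref{w}, whose entries are at least $1-u$. Denoting values at $\omega=Q^2/2m_T$ by the subscript ``el'', we have
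\begin{equation}
\frac{d\sigma^{\rm el}}{dQ^2}\ge\mathcal K\,(\bar E_{\rm el}/E)^4\,m_T^2\,G_\chi G_T\,(1-u_{\rm el}).
\end{equation}
Inelastic states have $\bar E\le\bar E_{\rm el}$, so the factor $G_\chi(\bar E_{\rm el}/E)^4$ may also be kept on the right of Eq.~\eqref{B2}. Dividing the two inequalities gives
\begin{equation}
\boxed{\ 1\le\frac{d\sigma/dQ^2}{d\sigma^{\rm el}/dQ^2}\le1+\frac{1-G_T}{(1-u_{\rm el})\,G_T}\;\frac{Q^2}{Q^2+2m_T\epsilon_1}.\ }\label{B5}
\end{equation}
Here $d\sigma/dQ^2$ is fully inclusive, and $d\sigma^{\rm el}/dQ^2$ is given by Eqs.~\eqref{master} and \eqref{Rel}.

\section{Examples}\label{sec:ex}

\subsection{Spin-1 portal}

For $J=1$, Eq.~\eqref{gen} gives $d_{00}=z$, $d_{10}=d_{01}=\sqrt{z^2-1}$ and $d_{1,\pm1}=z\pm1$. Write $\rho_E=\rho^N_0$ and $\rho_M=\rho^N_1+\rho^N_{-1}$. The polynomials in Eq.~\eqref{RFG} are
\begin{align}
\Phi_0&=\rho_E\,\frac{z^3}{3}+\rho_M\Big(\frac{z^3}{3}-z\Big),\nonumber\\
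\Phi_{\pm1}&=\frac14\Big[\rho_E\Big(\frac{z^3}{3}-z\Big)+\rho_M\Big(\frac{z^3}{3}+z\Big)\pm(\rho^N_1-\rho^N_{-1})\,z^2\Big].
\end{align}
The last term is the vector--axial interference. As a check of Eq.~\eqref{master}, take a massless fermion with a vector coupling and a nucleon at rest. The helicity sum is $(1-u)\rho_E+(1+u)\rho_M$. This is the Rosenbluth formula, with polarization parameter $(1-u)/(1+u)$.

\subsection{Spin-2 portal}

For $J=2$, Eq.~\eqref{d2} gives
\begin{align}
\Phi_0&=\frac94\Big[\rho_E\Big(\frac{z^5}{5}-\frac{2z^3}{9}+\frac z9\Big)+\rho_M\Big(\frac{z^5}{5}-\frac{z^3}{3}\Big)\Big],\nonumber\\
\Phi_{\pm1}&=\rho_E\Big(\frac{z^5}{5}-\frac{z^3}{3}\Big)+\rho_M\Big(\frac{z^5}{5}-\frac{z^3}{4}+\frac z4\Big),\\
\Phi_{\pm2}&=\frac1{16}\Big[\rho_E\Big(\frac{z^5}{5}-\frac{2z^3}{3}+z\Big)+\rho_M\Big(\frac{z^5}{5}-z\Big)\Big].\nonumber
\end{align}
With Eqs.~\eqref{master}, \eqref{RFG} and \eqref{w}, these determine the spin-2 Fermi gas cross section for DM of any spin.

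To illustrate the bounds we use the benchmarks of Ref.~\cite{ChenZhou}: scalar or Dirac DM with $M=1$, 10 or 100~MeV and kinetic energy 1~GeV, on $^{40}$Ar. This nucleus has spin 0, $m_T=37.2$~GeV and $\epsilon_1=1.46$~MeV. For the numerical values we approximate $r_T$ by the charge radius, 3.43~fm \cite{Angeli}. Then $r_T^2/3\simeq101\,\mathrm{GeV}^{-2}$ and $2m_T\epsilon_1\simeq0.109\,\mathrm{GeV}^2$.

The bracket in Eq.~\eqref{B3} equals 5.3 for $\epsilon=10$~MeV and 7.6 for $\epsilon=100$~MeV. For comparison, pointlike free nucleons at rest with recoil energy above $\epsilon$ give the same expression with the bracket replaced by 1, when $m\to0$ and $E\to\infty$. No combination of collective modes, correlations, exchange currents and meson production can raise the rate above that estimate by more than these factors.

The window \eqref{B5}, evaluated with Eq.~\eqref{rad}, has relative width $1.0\times10^{-3}$ at $Q^2=10^{-3}\,\mathrm{GeV}^2$ and $0.05$ at $Q^2=5\times10^{-3}\,\mathrm{GeV}^2$.

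The same window applies to the production of the boosted flux. A cosmic ray gives a DM particle at rest the kinetic energy $Q^2/2M$, whatever happens to the cosmic ray. The flux therefore depends only on the inclusive $d\sigma/dQ^2$. For an energetic proton we have $u_{\rm el}\ll1$ and $\epsilon_1=m_\pi$, and we take the representative value $r_T=0.5$~fm. At a DM kinetic energy of 1~GeV, all inelastic channels then add at most $0.004\%$, $0.4\%$ and $34\%$ to the elastic result for $M=1$, 10 and 100~MeV, respectively.

\subsection{Comparison with the Fermi gas treatment}

Appendix~\ref{app:FG} shows that the free Fermi gas has the spin-2 moments
\begin{equation}
\int d\omega\,\omega R^{\rm FG}=\tfrac12AE_FQ^2G_N,\qquad \int d\omega\,R^{\rm FG}\simeq\frac{3AQ}{4p_F}\Big(E_F^2+\frac{p_F^2}{4}\Big)G_N .\label{FGmom}
\end{equation}
The first is exact, and the second holds for $Q\ll p_F$. All of this strength is inelastic. The gas therefore exceeds Eq.~\eqref{SRin} by the factor $AE_FG_N/[m_T(1-G_T)]$, which grows roughly as $3/(r_T^2Q^2)$ at small $Q^2$. It assigns to nucleon knockout the energy that belongs to the recoil of the whole nucleus. Adding a coherent term to the gas does not cure this, since the sum then contains about twice the strength allowed by Eq.~\eqref{SR}.

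Table~\ref{tab} compares the two descriptions at $Q^2=10^{-3}\,\mathrm{GeV}^2$, the lower limit adopted in Ref.~\cite{ChenZhou}. The discrepancies are far larger than 15--20\%. A binding energy would change the Fermi gas column, but the last column applies to every nuclear model.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}
\hline
Quantity divided by $\mathcal K$ & Free Fermi gas & Eqs.~\eqref{B1}, \eqref{B2}, \eqref{B5}\\
\hline
Inclusive $d\sigma/dQ^2$ [GeV$^2$] & 3.4 & $1.2\times10^3$\\
Inelastic $d\sigma/dQ^2$ [GeV$^2$] & 3.4 & $\le1.3$\\
Inelastic $\int d\omega\,\omega\,d\sigma/d\omega\,dQ^2$ [GeV$^3$] & $2.0\times10^{-2}$ & $\le1.9\times10^{-3}$\\
\hline
\end{tabular}
\caption{Spin-2 scattering on argon at $Q^2=10^{-3}\,\mathrm{GeV}^2$, with $p_F=0.27$~GeV. In the Fermi gas and elastic entries, $w_{\lambda\nu}$ and $\bar E/E$ are set to 1. This is accurate to a few percent for the benchmarks.}\label{tab}
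\end{table}

The difference persists after integration over $Q^2$. Since $\int_0^\infty dQ^2\,Q/(Q^2+m^2)^2=\pi/2m$, the free Fermi gas cross section diverges as $1/m$, while Eq.~\eqref{B3} stays finite. In units of $g^2E^4/4\pi\bk^2$, the gas gives about $1.7\times10^5$ at $m=1$~MeV. The bound on all inelastic scattering, obtained with $\epsilon=\epsilon_1$, is $4.4\times10^4$.

\section{Summary}\label{sec:sum}

We have expressed spin-$J$ exchange between DM and a nucleus through $2J+1$ non-negative responses, and evaluated them in closed form for the relativistic Fermi gas. For the spin-2 portal, the helicity weights are bounded throughout the physical region. A single null-plane sum rule then controls the cross section at any DM energy. It limits the inelastic rate per unit detector mass through Eq.~\eqref{B3}, and fixes the inclusive cross section at small $Q^2$ through Eq.~\eqref{B5}.

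The bounds rest on assumptions (a) and (b), which are standard but which we have not proved nonperturbatively. At finite energy they limit the inelastic rate only from above. They also require the mediator to couple to the full energy-momentum tensor. For a vector mediator the corresponding moment diverges in the Regge limit, and for $J>2$ QCD has no conserved current. In those cases Eq.~\eqref{master} still holds, but the responses must come from a model or from data.

\appendix

\section{Derivation of the sum rule}\label{app:SR}

The use of locality and of the Poincar\'e generators below follows Refs.~\cite{Casini,Cordova}. Assumption (b) takes the place of the conformal unitarity bounds used there.

Rotate the axes so that $n=(1,0,0,1)$ and $q=(\omega,\bQ,\omega)$, with $\bQ$ a transverse vector. Then $q^2=-\bQ^2$ for every $\omega$. An index $n$ will denote contraction with $n_\mu$. Define the spin-averaged commutator
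\begin{equation}
C^{\mu}(q)=\frac1{4\pi m_T}\int d^4x\,e^{iq\cdot x}\,\langle T|[T^{\mu n}(x),T^{nn}(0)]|T\rangle .
\end{equation}
The vacuum contribution vanishes for spacelike $q$. Now insert a complete set of states. For $\omega>0$ the second ordering would require a state with the quantum numbers of the target and energy $m_T-\omega$, and none exists. Hence $C^n=R$ for $\omega>0$. Translation invariance gives $C^n(-q)=-C^n(q)$. Since $C^n$ does not depend on the direction of $\bQ$, it is odd in $\omega$.

Conservation, $q_\mu C^\mu=0$, reads $\omega C^n=Q^iC^i$. Integrating over $\omega$ produces $2\pi\delta(x^0-x^3)$, so by assumption (a),
\begin{align}
I(\bQ)\equiv2\int_0^\infty d\omega\,\omega R&=\frac{Q^i}{2m_T}\int d^2b\;e^{-i\bQ\cdot\bb}\,\langle T|[\mathcal N^i(\bb),T^{nn}(0)]|T\rangle\nonumber\\
&=Q^i\int d^2b\,d^2b'\,e^{-i\bQ\cdot(\bb-\bb')}\,\big\langle[\mathcal N^i(\bb),\mathcal E(\bb')]\big\rangle .\label{I}
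\end{align}
The second line is an expectation value in a state of unit norm. It uses the fact that $\langle T|T\rangle$ is $2n\cdot p_T=2m_T$ times the volume $\int ds\,d^2b$ of the null plane.

Two points of the null plane with different transverse positions are spacelike separated. The commutator in the first line is therefore supported at $\bb=0$. A distribution supported at a point is a finite sum of derivatives of the delta function, so $I$ is a polynomial in $\bQ$. It is rotationally invariant and vanishes at $\bQ=0$. By assumption (b), it is a constant times $Q^2$.

To find the constant, expand the exponential in Eq.~\eqref{I} to first order:
\begin{equation}
I=-iQ^iQ^j\left\langle\Big[\int d^2b\;b^j\mathcal N^i,\ n\cdot P\Big]-\Big[P^i,\ \int d^2b'\,b'^j\mathcal E\Big]\right\rangle .
\end{equation}
The first commutator vanishes because $\mathcal N^i$ is invariant under translations along $n$. In the second, $[P^i,\mathcal E]=i\partial_i\mathcal E$, and an integration by parts gives $-i\delta^{ij}\,n\cdot P$. Thus $I=Q^2\langle n\cdot P\rangle=m_TQ^2$, which is Eq.~\eqref{SR}.

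\section{One-loop check of the sum rule}\label{app:loop}

We verify Eq.~\eqref{SRin} at all $Q^2$ in light-front perturbation theory \cite{BKS}, without using (a) or (b). Let the target be a particle that splits into two constituents, such as a quark into a quark and a gluon. The constituents have momentum fractions $x$ and $\bar x=1-x$, masses $m_1$ and $m_2$, and transverse separation $\mathbf r$. On two-body states,
\begin{equation}
W^2-m_T^2=\frac{-\nabla^2+\kappa^2}{x\bar x},\qquad \kappa^2=\bar xm_1^2+xm_2^2-x\bar xm_T^2>0 .
\end{equation}
The first-order wave function $\psi(x,\mathbf r)$ obeys $(-\nabla^2+\kappa^2)\psi=0$ for $\mathbf r\ne0$, and is no more singular than $1/|\mathbf r|$.

Up to an overall recoil, the operator $\int d^2b\,e^{i\bQ\cdot\bb}\mathcal E/m_T$ acts as 1 on the one-body component and as $1+h$ on the two-body component, where
\begin{equation}
h=x\,\eta_1+\bar x\,\eta_2-1,\qquad \eta_1=e^{i\bar x\bQ\cdot\mathbf r},\qquad \eta_2=e^{-ix\bQ\cdot\mathbf r}.
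\end{equation}
To second order in the coupling, $1-G_T=-2\int|\psi|^2\,\mathrm{Re}\,h$, where the integral includes $x$, $\mathbf r$ and helicities. The part of the final state orthogonal to the dressed particle is $h\psi$.

After the helicity sum $\psi^*\nabla\psi$ is real, so $(h\psi)^*(-\nabla^2+\kappa^2)(h\psi)=-h^*\nabla\cdot(|\psi|^2\nabla h)$. Since $h=O(\mathbf r^2)$, an integration by parts leaves no boundary term. Using $2m_T\omega=Q^2+W^2-m_T^2$, we find
\begin{equation}
\int d\omega\,\omega R^{\rm inel}=\frac{m_T}{2}\int|\psi|^2\left[Q^2|h|^2+\frac{|\nabla h|^2}{x\bar x}\right].
\end{equation}
From the definition of $h$,
\begin{equation}
|h|^2=-2\,\mathrm{Re}\,h-x\bar x\,|\eta_1-\eta_2|^2,\qquad |\nabla h|^2=(x\bar x)^2Q^2|\eta_1-\eta_2|^2 .
\end{equation}
The bracket equals $-2Q^2\,\mathrm{Re}\,h$, which reproduces Eq.~\eqref{SRin}. The equality holds at each $x$, so it is unaffected by a cutoff on soft gluons.

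\section{Moments of the Fermi gas response}\label{app:FG}

Use the axes of Appendix~\ref{app:SR} and put $p^+=n\cdot p$. For $J=2$, Section~\ref{sec:me} gives $\overline{|Y(n)|^2}=4(p^+)^4G_N$. The final nucleon is on shell when $\omega=\omega_p\equiv(Q^2+2\mathbf p_\perp\cdot\bQ)/2p^+$, and $\delta(E_p+\omega-E_{p'})/E_{p'}=\delta(\omega-\omega_p)/p^+$. Summing Eq.~\eqref{FGdef} over $\lambda$, with $\theta_p=\theta(E_F-E_p)$, gives
\begin{equation}
\int d\omega\,\omega^jR^{\rm FG}=\frac{3AG_N}{4\pi p_F^3}\int\frac{d^3p}{E_p}\,\theta_p\,(1-\theta_{p'})\,(p^+)^3\,\omega_p^j .
\end{equation}

For $j=1$, consider the map $\mathbf p_\perp\to-\mathbf p_\perp-\bQ$ at fixed $p^+$. It preserves $d^3p/E_p$, exchanges $E_p$ and $E_{p'}$, and reverses $\omega_p$. The term containing $\theta_p\theta_{p'}$ therefore vanishes. In the other term $\mathbf p_\perp\cdot\bQ$ averages to zero, and
\begin{equation}
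\int\frac{d^3p}{E_p}\,\theta_p\,(p^+)^2=4\pi\int_0^{p_F}dp\,p^2\Big(E_p+\frac{p^2}{3E_p}\Big)=\frac{4\pi}{3}\,p_F^3E_F .
\end{equation}
This gives the first relation in Eq.~\eqref{FGmom}.

For $j=0$ and small $Q$, we have $\theta_p(1-\theta_{p'})\simeq\max\{\omega_p,0\}\,\delta(E_p-E_F)$. The momentum integral becomes
\begin{equation}
p_F^2Q\int d\cos\vartheta\,d\varphi\;(E_F-p_F\cos\vartheta)^2\max\{\sin\vartheta\cos\varphi,0\}=\pi p_F^2Q\Big(E_F^2+\frac{p_F^2}{4}\Big),
\end{equation}
which gives the second relation.

\end{document}
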